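# Quantum minors generate Ore sets: a proof by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Škoda proved that the powers of any quantum minor $D$ form an Ore set in the algebra of quantum matrices. We give a short proof whose only input is Laplace expansion along one row or column, which we also prove. Two expansions show that, for every generator $t$, the element $D^2t$ is a sum of elements that commute with $D$ up to powers of $q$. The Ore conditions follow at once, with an explicit exponent, over any commutative ring and for any invertible $q$.

## 1. The result and earlier work

Let $\Bbbk$ be a commutative ring and $q\in\Bbbk$ a unit. The algebra of quantum matrices $R=\mathcal M_q(n)$ has generators $t_{ij}$, $1\le i,j\le n$, and the following relations for $i<k$ and $j<l$:

$$
\begin{aligned}
t_{ij}t_{il}&=q\,t_{il}t_{ij}, &\qquad t_{ij}t_{kj}&=q\,t_{kj}t_{ij},\\
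t_{il}t_{kj}&=t_{kj}t_{il}, &\qquad t_{ij}t_{kl}-t_{kl}t_{ij}&=(q-q^{-1})\,t_{il}t_{kj}.
\end{aligned}\tag{1}
$$

The quantum minor with rows $I=\{i_1<\dots<i_m\}$ and columns $J=\{j_1<\dots<j_m\}$ is

$$
[I|J]=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}\,t_{i_1j_{\sigma(1)}}\cdots t_{i_mj_{\sigma(m)}},\tag{2}
$$

where $\ell(\sigma)$ is the number of inversions and $[\varnothing|\varnothing]=1$. Elements $x,y$ *$q$-commute* if $xy=q^ryx$ for some $r\in\mathbb Z$.

A multiplicative set $S$ satisfies the *left Ore condition* if $Sa\cap Rs\neq\varnothing$ for all $a\in R$ and $s\in S$. The *right Ore condition* is $aS\cap sR\neq\varnothing$.

**Theorem.** *Let $D$ be a quantum minor, and let $C$ be the $\Bbbk$-span of the elements of $R$ that $q$-commute with $D$. If $a\in R$ has degree at most $d$ in the generators, then $D^{2d}a$ and $aD^{2d}$ lie in $C$. Consequently,*

$$
D^{2d+p}\,a\in RD^p\qquad\text{and}\qquad a\,D^{2d+p}\in D^pR\qquad\text{for all }p\ge0.\tag{3}
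$$

*In particular, $\{1,D,D^2,\dots\}$ satisfies the left and right Ore conditions.*

When $\Bbbk$ is a field, it is standard that $R$ is a domain and $D\ne0$ [PW], so this is an Ore set of non-zero-divisors. The proof does not use these two facts.

### Earlier work

The Ore property is due to Škoda [S], for a field of characteristic zero and any $q\neq0$. His is the only proof I know in the literature that covers all minors and all $q$. It uses:

- a three-part lemma on partial Ore conditions;
- a lemma on commutators, later corrected in [S′];
- four groups of commutation relations for minors, quoted or sketched using Laplace expansion, Muir's law and an included-row exchange principle.

The argument then distinguishes cases by the position of a generator relative to the minor, with an induction over the gaps between the columns.

Joseph [J, Lemmas 9.1.10 and A.2.9] had proved a related result for the quantized base affine space in every Lie type; see also [Y, §2.2]. His method is an induction over the Weyl group using skew derivations from $U_q(\mathfrak g)$, and it assumes that $q$ is not a root of unity. Launois, Lenagan and Nolan [LLN, §11] transfer the Ore property to quantum Plücker coordinates by dehomogenisation.

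### What is new

The contribution is the proof. We never compute how a general generator commutes with $D$. Instead we solve two Laplace expansions for that generator, as in Cramer's rule. This removes the partial Ore conditions, the commutator lemma, the gap formulas, Muir's law, the exchange principle and the induction over gaps.

The two commutation facts that remain (Lemma 2) are well known [PW, KL] and also appear in [S]. Here each is proved by evaluating one product in two ways, so no result about quantum matrices is assumed. The containment in $C$, the exponent in (3) and the arbitrary base ring are by-products not stated in [S].

The closest earlier idea I know is that of Lenagan and Rigal [LR, §5]. They use Laplace expansions to describe the localization at a minor of a quotient of $R$ in which that minor is already normal. Deducing an Ore condition by clearing denominators into a simpler subalgebra is also a familiar device in the theory of quantum cluster algebras.

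## 2. Laplace expansion

This section is standard: see [NYM, Proposition 1.1], or [G, (1.17)–(1.18)] for our conventions. We include the usual proof, by Manin's quantum exterior algebra [M], to keep the paper self-contained.

Write $I+i$ and $I-i$ for adding and removing an index. A minor with a repeated index is zero: $[I+i|J]=0$ if $i\in I$, and $[I|J+j]=0$ if $j\in J$. Put

$$e_I(i)=(-q)^{\#\{h\in I\,:\,h<i\}}.$$

This is a unit, and it does not change when $i$ is added to or removed from $I$.

**Lemma 1.** *The transposition $\tau(t_{ij})=t_{ji}$ is an automorphism of $R$, and $\tau[I|J]=[J|I]$. If $|J|=|I|+1$, then for every $i$,*

$$\sum_{j\in J}e_J(j)\;t_{ij}\,[I|J-j]=e_I(i)\,[I+i|J],\tag{L1}$$

$$\sum_{j\in J}e_J(j)^{-1}\,[I|J-j]\,t_{ij}=e_I(i)^{-1}\,[I+i|J].\tag{L2}$$

*If $|I|=|J|+1$, then for every $j$,*

$$\sum_{i\in I}e_I(i)\;t_{ij}\,[I-i|J]=e_J(j)\,[I|J+j],\tag{L3}$$

$$\sum_{i\in I}e_I(i)^{-1}\,[I-i|J]\,t_{ij}=e_J(j)^{-1}\,[I|J+j].\tag{L4}$$

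*Proof.* Transposition preserves the relations (1). Sort each monomial of (2) by columns, swapping adjacent factors whose columns are in decreasing order. Each pair is swapped at most once, so its rows are still in increasing order at that moment, and the two factors commute by (1). Since $\ell(\sigma)=\ell(\sigma^{-1})$, the sorted sum is $\tau[J|I]$.

Adjoin to $R$ variables $\xi_1,\dots,\xi_n$ that commute with $R$ and satisfy $\xi_j^2=0$ and $\xi_l\xi_j=-q\,\xi_j\xi_l$ for $j<l$. The increasing products $\xi_J$ form a basis over $R$.

Put $\eta_i=\sum_jt_{ij}\xi_j$. For $j<l$, the coefficient of $\xi_j\xi_l$ in $\eta_i\eta_k$ is $t_{ij}t_{kl}-q\,t_{il}t_{kj}$. So (1) gives $\eta_i^2=0$ and $\eta_k\eta_i=-q\,\eta_i\eta_k$ for $i<k$. The increasing products $\eta_I$ therefore satisfy

$$\eta_i\eta_I=e_I(i)\,\eta_{I+i},\qquad \eta_I\eta_i=(-q)^{|I|}e_I(i)^{-1}\,\eta_{I+i},$$

where $\eta_{I+i}=0$ if $i\in I$. The $\xi$'s obey the same rules. By (2), $\eta_I=\sum_{|H|=|I|}[I|H]\,\xi_H$. Comparing coefficients of $\xi_J$ in the two displayed equations gives (L1) and (L2). Applying $\tau$ gives (L3) and (L4). ∎

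## 3. Proof of the theorem

**Lemma 2.**

(a) *A quantum minor commutes with the entries of its submatrix, and hence with all minors of that submatrix.*

(b) *Two quantum minors that differ in just one column, or in just one row, $q$-commute.*

*Proof.* (a) Let $D=[K|L]$ and $A=(t_{ij})_{i\in K,\,j\in L}$. Define the $L\times K$ matrix $B$ by

$$B_{ji}=e_L(j)\,e_K(i)^{-1}[K-i|L-j].$$

By (L1) and (L4), both $AB$ and $BA$ equal $D$ times an identity matrix. So $(AB)A=A(BA)$ says that $Dt_{ij}=t_{ij}D$ for $i\in K$ and $j\in L$.

(b) Let the minors be $[K|J+u]$ and $[K|J+v]$, with $u<v$ outside $J$. Put $M=J+u+v$ and consider

$$\sum_{i\in K}\sum_{j\in M}e_K(i)^{-1}e_M(j)\;[K-i|J]\;t_{ij}\;[K|M-j].$$

Summing over $j$ first gives $0$ by (L1), because $i\in K$. Summing over $i$ first, by (L4), leaves only the terms $j=u$ and $j=v$. Their coefficients $e_M(j)e_J(j)^{-1}$ are $1$ and $-q$. Hence

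$$[K|J+u]\,[K|J+v]-q\,[K|J+v]\,[K|J+u]=0.$$

For rows, apply $\tau$. ∎

*Proof of the Theorem.* Let $D=[K|L]$. By its definition, $C$ is a subalgebra that contains $D$ and satisfies

$$DC=CD.$$

By Lemma 2, $C$ contains the entries $t_{ij}$ with $i\in K$ and $j\in L$, the bordered minors $[K+k|L+l]$, and the minors that differ from $D$ in just one row or just one column.

**Step 1: $Dt_{kj}\in C$ for all $k$ and all $j\in L$.** This is clear if $k\in K$. Otherwise apply (L4) with $I=K+k$ and $J=L$. The right side is zero, and the term $i=k$ is a unit times $Dt_{kj}$. Thus

$$Dt_{kj}\in\sum_{i\in K}\Bbbk\,[K+k-i|L]\;t_{ij}\subseteq C.$$

**Step 2: $D^2t_{kl}\in C$ for all $k$ and $l$.** If $l\in L$, this follows from Step 1. Otherwise (L2) with $I=K$, $J=L+l$ and $i=k$ gives

$$Dt_{kl}\in\Bbbk\,[K+k|L+l]+\sum_{j\in L}\Bbbk\,[K|L+l-j]\;t_{kj}\subseteq C+\sum_{j\in L}C\,t_{kj}.$$

Multiply on the left by $D$. By $DC=CD$ and Step 1,

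$$D^2t_{kl}\in C+\sum_{j\in L}C\,Dt_{kj}\subseteq C.$$

**Step 3: products.** Let $a=a't$ be a word of length $d$ whose last letter is the generator $t$. By induction on $d$, starting from $1\in C$, and by Step 2,

$$D^{2d}a=D^2\,(D^{2d-2}a')\,t\in D^2Ct=CD^2t\subseteq C.$$

By linearity, and since $D\in C$, we get $D^{2d}a\in C$ for every $a$ of degree at most $d$. Therefore

$$D^{2d+p}a\in D^pC=CD^p\subseteq RD^p.$$

The same three steps with all products reversed, using (L3) and (L1) in place of (L4) and (L2), give $aD^{2d}\in C$ and $aD^{2d+p}\in D^pR$. ∎

## 4. Sets of minors

The further statements in [S] follow by the usual formal arguments, which we record.

**Corollary.** *Each of the following multiplicative sets satisfies both Ore conditions in $\mathcal M_q(n)$, and so do its images in $\mathcal{SL}_q(n)$ and $\mathcal{GL}_q(n)$:*

1. *the set generated by any family of quantum minors;*
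2. *the powers of a product of pairwise $q$-commuting quantum minors.*

*Proof.* We treat the left condition; the right one is symmetric.

For the first set $S$, we show $Sa\cap Rs\neq\varnothing$ by induction on the number of factors of $s\in S$. The case $s=1$ is trivial. Write $s=Ds_1$ with $D$ in the family. By induction, $ua=bs_1$ for some $u\in S$ and $b\in R$. By the Theorem, $D^Nb=cD$ for some $N$ and some $c\in R$. Then $(D^Nu)a=cs$.

For the second, let $P$ be the product, and fix $a\in R$ and $p\geq 0$. By the first part, $ua\in RP^p$ for some word $u$ in the factors of $P$. These factors $q$-commute, so $P^N\in Ru$ for large $N$. Hence $P^Na\in RP^p$.

The Ore conditions pass to quotients, and so to $\mathcal{SL}_q(n)=R/(\det_q-1)$. They pass to $\mathcal{GL}_q(n)$ because each of its elements has the form $a\det_q^{-r}$ with $a\in R$, and $\det_q$ is central by Lemma 2(a). ∎

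Nested minors commute by Lemma 2(a). The second part therefore applies to the product of the lower right corner minors of any row- and column-permuted matrix of generators. This is the case needed in [S] for quantum Bruhat cells.

Finally, $R$ is graded by $\mathbb Z^n\times\mathbb Z^n$ according to rows and columns, and quantum minors are homogeneous. Twisting by a 2-cocycle on this group changes products of homogeneous elements only by units of $\Bbbk$. Applying (3) to homogeneous components shows that it also holds in the multiparameter algebras obtained by such twists.
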